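\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kH}{\kappa_{\HH}}
\DeclareMathOperator{\Hess}{Hess}

\title{Total curvature and bridge number of knots in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milnor proved that the total curvature of a knot in Euclidean space is at least $2\pi$ times its bridge number. We show that the best constant in hyperbolic space is $\pi$. A non-trivial knot of bridge number $b$ in $\HH^3$ has total curvature at least $\pi(b+2)$, and for every $b$ there is a knot type of bridge number $b$ whose infimal total curvature is at most $\pi(b+7\sqrt b)$. We also prove that total curvature controls bridge number in every Hadamard $3$-manifold. The bound is quadratic in general, and linear when the curvature is negatively pinched.
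\end{abstract}
\maketitle

\section{Introduction}

In 1950 Milnor~\cite{Mi} proved that the total curvature $\kappa$ and the bridge number $\beta$ of a knot in $\RR^3$ satisfy $\kappa\geq 2\pi\beta$, and that $2\pi\beta$ is the infimum of $\kappa$ in each knot type. This paper concerns the same problem in a \emph{Hadamard $3$-manifold}, that is, a complete simply connected Riemannian $3$-manifold of nonpositive sectional curvature.

\begin{quest}\label{Q}
Does the total curvature of a knot in a Hadamard $3$-manifold bound its bridge number? In hyperbolic space, what is the largest constant $c$ for which $\kappa\geq c\beta$ always holds?
\end{quest}

The first two consequences of Milnor's inequality are known to survive unchanged. Closed curves in Hadamard manifolds satisfy $\kappa\geq2\pi$; see Brickell and Hsiung~\cite{BH}. The F\'ary--Milnor bound $\kappa\geq4\pi$ for knotted curves~\cite{Fa,Mi} was extended to $\HH^3$ in~\cite{BH}, and to all Hadamard $3$-manifolds by Alexander and Bishop~\cite{AB} and by Schmitz~\cite{Sc}. Several proofs are surveyed in~\cite{PS}. These bounds do not grow with $\beta$. For surfaces, on the other hand, Langevin and Solanes~\cite{LS} showed that the Chern--Lashof inequality fails in $\HH^3$.

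Here is why negative curvature should matter for complicated knots. Let three bundles of strands run along the sides of a geodesic triangle, and let the two bundles arriving at each vertex leave it together. In $\RR^3$ the strands must bend, because the angles of the triangle add up to $\pi$. In $\HH^3$ all three angles can be as small as we like. A knot in $\HH^3$ can therefore follow a trivalent tree and spend almost all its curvature at the leaves. Its bridge number can be made to register the trivalent vertices as well, and there are about as many of these as there are leaves.

To state the result, let $\gamma$ be a piecewise smooth closed curve in a Riemannian manifold. Its \emph{total curvature} $\kappa(\gamma)$ is the integral of its geodesic curvature $k$ plus the sum of its exterior angles. A Hadamard $3$-manifold is diffeomorphic to $\RR^3$, so a smooth or polygonal simple closed curve in it has a knot type and a bridge number $\beta(\gamma)$. Inscribing a fine geodesic polygon in a smooth knot, or rounding the corners of a polygonal knot, preserves the knot type and changes $\kappa$ arbitrarily little. We pass between the two classes of curves when convenient.

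\begin{defn}
For a knot type $K$, let $\kH(K)$ be the infimum of $\kappa(\gamma)$ over all curves $\gamma\subset\HH^3$ of type $K$.
\end{defn}

Shrinking a Euclidean representative into a small ball shows that $\kH(K)\leq2\pi\beta(K)$. We determine, to first order, how far below this value $\kH$ can lie.

\begin{thm}[Main Theorem]\label{main}
\leavevmode
\begin{enumerate}
\item Every non-trivial knot $K$ satisfies $\kH(K)\geq\pi(\beta(K)+2)$.
\item For every $b\geq2$ there is a knot $K$ with $\beta(K)=b$ and $\kH(K)\leq\pi(b+7\sqrt b)$.
\end{enumerate}
In particular, the largest constant $c$ in Question~\ref{Q} is $\pi$.
\end{thm}

For two-bridge knots, part (1) is the sharp bound $4\pi$. The difference from Euclidean space is already visible for a knot with $\kH\leq15\pi$ and $\beta\geq8$; see Remark~\ref{small}.

The proof of part (1) uses the conformal model of $\HH^3$. In variable curvature we instead build a family of height functions adapted to the given knot, and average over it as Milnor averaged over linear functions. This answers the first half of Question~\ref{Q}.

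\begin{thm}\label{hadamard}
Every smooth knot $\gamma$ in a Hadamard $3$-manifold satisfies $\beta(\gamma)\leq5\kappa(\gamma)^2$.
\end{thm}

We do not claim that the exponent is optimal. Under a pinching hypothesis it can be lowered to one.

\begin{thm}\label{pinched}
There is a universal constant $C$ with the following property. If the sectional curvatures of a Hadamard $3$-manifold lie in $[-1,-a^2]$, where $0<a\leq1$, then every smooth knot $\gamma$ in it satisfies $\beta(\gamma)\leq C\kappa(\gamma)/a$.
\end{thm}

\section{Proof of the main theorem}

The lower bound comes from comparing the hyperbolic and Euclidean total curvatures of a curve in the Poincar\'e ball. For the upper bound we define a family of knots modeled on trees. We show that each of them can be placed in $\HH^3$ with little curvature, and that some of them have large bridge number. The second fact is read off from the Heegaard genus of the double branched cover.

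\begin{defn}
Let $\gamma\subset\HH^3$ be a closed curve and let $o\notin\gamma$. The \emph{angular length} $\theta_o(\gamma)$ is the length of the radial projection of $\gamma$ to the unit tangent sphere at $o$.
\end{defn}

The next proposition combines two standard computations. One is the conformal change of geodesic curvature. The other is the Gauss--Bonnet inequality for the cone over $\gamma$, as used in~\cite{BH,CG}.

\begin{prop}\label{conformal}
If $\gamma\subset\HH^3$ is a smooth knot and $o\notin\gamma$, then
\[
\kappa(\gamma)\geq\pi\beta(\gamma)+\tfrac12\theta_o(\gamma).
\]
\end{prop}

\begin{proof}
Parametrize $\gamma$ by hyperbolic arclength $s$, and write $\gamma''$ for its curvature vector. Let $r$ be the distance from $o$, and let $\alpha(s)\in[0,\pi]$ be the angle between $\gamma'$ and $\nabla r$. Then
\[
\theta_o(\gamma)=\int_\gamma\frac{\sin\alpha}{\sinh r}\,ds.
\]
Since $\gamma''$ is perpendicular to $\gamma'$, we have
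\[
(\cos\alpha)'=\Hess r(\gamma',\gamma')+\langle\nabla r,\gamma''\rangle
\geq\coth r\,\sin^2\alpha-k\sin\alpha .
\]
Thus $-\alpha'\geq\coth r\,\sin\alpha-k$ wherever $\sin\alpha\neq0$. The function $\alpha$ is Lipschitz, and $\alpha'=0$ almost everywhere on the set where $\sin\alpha=0$. So this inequality holds almost everywhere. Integrate it around $\gamma$ and use the identity $\coth r=\tanh(r/2)+1/\sinh r$ to get
\begin{equation}\label{cone}
\int_\gamma\tanh(r/2)\sin\alpha\,ds\leq\kappa(\gamma)-\theta_o(\gamma).
\end{equation}

Now regard $\gamma$ as a curve in the Poincar\'e ball centered at $o$. The Euclidean metric is $e^{2\psi}$ times the hyperbolic one, where $\psi=-\log(2\cosh^2(r/2))$. Hence $\nabla\psi=-\tanh(r/2)\nabla r$. If $\perp$ denotes the component normal to $\gamma$, the Euclidean total curvature of $\gamma$ is
\[
\int_\gamma|\gamma''-(\nabla\psi)^\perp|\,ds
\leq\kappa(\gamma)+\int_\gamma\tanh(r/2)\sin\alpha\,ds .
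\]
By Milnor's inequality the left side is at least $2\pi\beta(\gamma)$. By~\eqref{cone} the right side is at most $2\kappa(\gamma)-\theta_o(\gamma)$.
\end{proof}

We turn to the examples. Fix $n\geq3$. A \emph{block} is a pair $(Q,\tau)$, where $Q$ is $S^3$ with finitely many open balls removed, and $\tau$ is a properly embedded $1$-manifold meeting each boundary sphere in $2n$ points. Write $\widetilde Q$ for the double cover of $Q$ branched along $\tau$. Every component of $\partial\widetilde Q$ has genus $n-1$. We call a $3$-manifold \emph{admissible} if it is compact, connected, orientable and irreducible, and has incompressible boundary.

\begin{defn}\label{blocks}
The \emph{junction} is the following block. Take an unknotted solid torus $D^2\times S^1\subset S^3$ containing $n$ parallel circles $\{x_i\}\times S^1$, all lying in one plane. Remove the interiors of three balls $D^2\times I_j$, where $I_1,I_2,I_3\subset S^1$ are disjoint arcs. Any two of the three boundary spheres are then joined by $n$ parallel strands.

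An \emph{end} is a block obtained as follows. Take a knot in plat position on $2n+2$ strands, and delete all but the last of its $n+1$ lower arcs. This leaves a tangle of $n$ arcs in a ball, with $n+1$ maxima, one minimum and no closed components.
\end{defn}

\begin{prop}\label{pieces}
\leavevmode
\begin{enumerate}
\item The double branched cover of the junction is admissible.
\item There is an end whose double branched cover is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
The junction is the union of the solid torus $W$ complementary to $D^2\times S^1$ with three copies of $D^2\times I$. These are attached along longitudinal annuli of $W$. Let $F$ be the double cover of a disk branched at $n$ points. It is connected and has negative Euler characteristic. The cover of the junction is obtained from $\widetilde W$, which consists of one or two solid tori, by attaching three copies of $F\times I$ along $\partial F\times I$. The attaching annuli are again longitudinal.

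These annuli are incompressible and the pieces are irreducible, so the cover is irreducible. Each boundary component includes, by a homotopy equivalence, into the union of $\widetilde W$ with two of the three copies of $F\times I$. The fundamental group of a connected subgraph of a graph of groups injects into that of the whole graph. Hence the boundary is incompressible, which proves (1).

Part (2) is proved in the Appendix.
\end{proof}

From now on, fix an end as in Proposition~\ref{pieces}(2).

\begin{defn}\label{treeknot}
Let $T$ be a planar tree with $L\geq3$ leaves, all of whose other $L-2$ vertices are trivalent. Draw a link diagram along $T$ as follows.
\begin{enumerate}
\item Along each edge, draw a box containing a braid on $2n$ strands.
\item At each trivalent vertex, join any two of the three adjacent boxes by $n$ parallel strands, without crossings.
\item At each leaf, attach the chosen end, with its maxima pointing away from the tree.
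\end{enumerate}
If the result has one component, we call it an \emph{$(L,n)$-tree knot}.
\end{defn}

Tree knots exist for every $T$. Indeed, choose the braids to minimize the number of components. If a box met two components, one extra crossing in it would merge two of them. So each box meets only one component. Adjacent boxes share a strand, and every component passes through a box, so the link is a knot. Inserting pure braids into the boxes produces further tree knots.

\begin{prop}\label{curvature}
Every $(L,n)$-tree knot $K$ satisfies $\kH(K)\leq\pi L(n+2)$.
\end{prop}

\begin{proof}
Use the Klein model, with coordinates $(x,y,z)$, and let $\Pi$ be the plane $z=0$. Geodesics are straight segments, and orthogonal projection to $\Pi$ forgets $z$. We use two convex regions of $\Pi$.

For the first, draw three rays from a point $c$ at mutual angles $2\pi/3$. Let $p_i$ be the point at distance $R$ along the $i$th ray, and let $\ell_i$ be the line through $p_i$ perpendicular to that ray. For large $R$ the three lines are disjoint and bound a convex region $Y$. The isosceles triangle $cp_ip_j$ has base angle $\alpha_R$ given by $\cot\alpha_R=\sqrt3\cosh R$. In particular $\alpha_R\to0$ as $R\to\infty$.

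The second region is the strip $Z=\{|x|\leq1/2\}\subset\Pi$. Its \emph{axis} is its intersection with the $x$-axis, which is perpendicular to both boundary lines.

Lay out isometric copies of these regions in $\Pi$ following the pattern of $T$, with one copy of $Y$ for each trivalent vertex and one copy of $Z$ for each edge. Adjacent copies share a boundary line, and the axis of each strip meets an adjacent copy of $Y$ at the corresponding point $p_i$. Each shared line separates $\Pi$, so the copies have disjoint interiors.

For each edge of $T$, consider its braid, together with the adjoining end if the edge leads to a leaf. Realize this tangle by polygonal arcs over $Z$, with endpoints on $\partial Z$, so that $x$ is strictly monotone on every segment. We may arrange that $x$ has $n+2$ interior local extrema on the tangle if it includes an end, and none otherwise. Apply the map $(x,y,z)\mapsto(x,\delta y,\delta z)$ with $\delta>0$ small, and carry the result to the appropriate copy of $Z$ by an isometry preserving the orientation and the two sides of $\Pi$.

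Each copy of $Y$ now has $2n$ endpoints on each boundary line. Join them by geodesic segments in $Y$ as in Definition~\ref{treeknot}(2). The segments are disjoint, because $Y$ is convex and the pairing is non-crossing. We obtain a polygon $\gamma_{R,\delta}$ whose projection to $\Pi$ is the given diagram of $K$.

Let $\delta\to0$. Each segment over a strip converges to a non-degenerate segment of its axis, and each segment in a copy of $Y$ converges to a side $p_ip_j$. The exterior angle at a vertex therefore converges to
\begin{itemize}
\item $\pi$, at each of the $L(n+2)$ local extrema;
\item $\alpha_R$, at each of the $6n(L-2)$ vertices on the lines $\ell_i$, since the axis continues the ray from $c$ through $p_i$;
\item $0$, at every other vertex.
\end{itemize}
Hence $\kH(K)\leq\pi L(n+2)+6n(L-2)\alpha_R$. Now let $R\to\infty$.
\end{proof}

This estimate does not depend on the braids, so we may make them as complicated as we wish. Complicated gluings determine Heegaard genus, by work of Lackenby~\cite{La} and Li~\cite{Li}. Bachman, Derby-Talbot and Sedgwick~\cite{BDS} used this principle to compute the genus of manifolds assembled from many pieces, and we use it in the same way.

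Let $g(M)$ denote the least genus of a splitting of $M$ into two compression bodies. The components of $\partial M$ may be distributed between the two sides in any way. We need the following case of Li's results.

\begin{thm}[{\cite[Theorem 1.2 and Corollary 1.6]{Li}}]\label{li}
Let $M_1$ and $M_2$ be admissible, and suppose neither is an $I$-bundle over a closed surface. Let $F_i$ be a component of $\partial M_i$, where $F_1$ and $F_2$ have the same genus $g\geq2$. There are non-empty finite sets $\mathcal U_i$ of essential curves on $F_i$, and a number $d_0$, with the following property. If $\phi\colon F_1\to F_2$ is a gluing homeomorphism and the distance from $\phi(\mathcal U_1)$ to $\mathcal U_2$ in the curve complex exceeds $d_0$, then $M=M_1\cup_\phi M_2$ is admissible and
\[
g(M)=g(M_1)+g(M_2)-g.
\]
\end{thm}

\begin{prop}\label{bridge}
For all $L\geq3$ and $n\geq3$, there is an $(L,n)$-tree knot $K$ with $\beta(K)\geq(L-1)n+2$.
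\end{prop}

\begin{proof}
Let $g(\partial M)$ be the sum of the genera of the components of $\partial M$, and put
\[
\eta(M)=2g(M)-g(\partial M).
\]
The genus formula in Theorem~\ref{li} says precisely that $\eta(M)=\eta(M_1)+\eta(M_2)$.

We first estimate $\eta$ on the covers of the two blocks. The genus of a Heegaard surface is at least the total genus of the boundary components on either side of it. The cover of the junction has three boundary components, and two of them lie on the same side. So its genus is at least $2(n-1)$, and
\begin{equation}\label{etaj}
\eta\geq n-1\quad\text{for the cover of the junction.}
\end{equation}
The cover of the end has connected boundary of genus $n-1$. If its Heegaard genus were $n-1$, it would be a handlebody, whereas its boundary is incompressible. So its genus is at least $n$, and
\begin{equation}\label{etae}
\eta\geq n+1\quad\text{for the cover of the end.}
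\end{equation}

Start with any $(L,n)$-tree knot. For each edge $e$ of $T$ choose a circle in the plane crossing $T$ once, next to the box on $e$. Take these circles disjoint, and cap them off above and below the plane to obtain disjoint spheres $S_e$. Each $S_e$ meets the knot in $2n$ points. The spheres cut the knot into $L-2$ junctions and $L$ ends, the braids being absorbed into collars of the spheres.

Reassemble these blocks one at a time, keeping the union connected. We claim that pure braids can be inserted so that, at every stage, the cover of the union is admissible and its value of $\eta$ is the sum of the values for its blocks. This holds for a single block by Proposition~\ref{pieces}.

Suppose it holds for the current union, with cover $M_1$. Let $M_2$ be the cover of the next block, to be attached along $S_e$. Neither $M_i$ is a product over a closed surface, since $\eta(M_i)>0$ and a product has $\eta=0$. Neither is a twisted $I$-bundle over a closed surface. Indeed, both embed in the double branched cover of a knot, which is a $\mathbb Z/2$-homology sphere and so contains no closed non-orientable surface. Thus Theorem~\ref{li} applies.

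Choose a pure braid which induces a pseudo-Anosov mapping class of the $2n$-punctured sphere $S_e$. This class lifts to a pseudo-Anosov map $\varphi$ of the closed surface of genus $n-1$ covering $S_e$. Inserting the $m$th power of the braid at $S_e$ leaves $M_1$ and $M_2$ unchanged, and composes their gluing map with $\varphi^m$. A pseudo-Anosov map has positive translation length on the curve complex~\cite{MM}, and the sets $\mathcal U_i$ are finite. So the distance condition of Theorem~\ref{li} holds for large $m$. This proves the claim.

At the last stage we have a tree knot $K$ with closed double branched cover $\Sigma$. By~\eqref{etaj} and~\eqref{etae},
\[
2g(\Sigma)=\eta(\Sigma)\geq(L-2)(n-1)+L(n+1)=2(L-1)n+2 .
\]
A $b$-bridge sphere for $K$ lifts to a Heegaard surface of $\Sigma$ of genus $b-1$. Therefore $\beta(K)\geq g(\Sigma)+1\geq(L-1)n+2$.
\end{proof}

\begin{rem}\label{small}
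For $L=n=3$, Propositions~\ref{curvature} and~\ref{bridge} give a knot with $\kH\leq15\pi$ and $\beta\geq8$. Every representative of this knot in $\RR^3$ has total curvature at least $16\pi$.
\end{rem}

\begin{proof}[Proof of the Main Theorem]
We treat the two parts in order.

{\bf Step I.} Let $\gamma\subset\HH^3$ be a knotted geodesic polygon, viewed as a Euclidean polygon in the Klein model. We use the second hull theorem of Cantarella, Kuperberg, Kusner and Sullivan~\cite{CKKS}, in the form proved in the last section of~\cite{PS}. It provides a non-empty open set of points $o$ such that every plane through $o$ which avoids the vertices of $\gamma$ meets $\gamma$ at least four times. Choose such a point $o\notin\gamma$. It lies in the convex hull of $\gamma$, and hence in $\HH^3$.

Planes in the Klein model are hyperbolic planes. So the radial projection of $\gamma$ from $o$ meets almost every great circle at least four times, counted with multiplicity. The spherical Crofton formula gives $\theta_o(\gamma)\geq4\pi$. Rounding the corners of $\gamma$ changes $\kappa$ and $\theta_o$ arbitrarily little, so Proposition~\ref{conformal} yields $\kappa(\gamma)\geq\pi\beta(\gamma)+2\pi$. This proves (1).

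{\bf Step II.} If $b\leq49$, then $2b\leq b+7\sqrt b$, and any knot of bridge number $b$ satisfies (2). Assume $b\geq50$. Put $L=\lfloor\sqrt b\rfloor$, let $n$ be the largest integer with $L(n+2)\leq b$, and set $t=L(n+2)$. Since $L^2\leq b\leq L^2+2L$, we have
\[
5\leq L-2\leq n\leq L,\qquad b-L<t\leq b .
\]
Let $K_0$ be the knot of Proposition~\ref{bridge}. Proposition~\ref{curvature} gives $\kH(K_0)\leq\pi t$. Together with Step~I, this shows
\[
t-n-2L+2=(L-1)n+2\leq\beta(K_0)\leq t-2<b .
\]

Let $K$ be the connected sum of $K_0$ with $b-\beta(K_0)$ trefoils. Since $\beta-1$ is additive under connected sum~\cite{Sch}, we have $\beta(K)=b$. A long trefoil can be drawn with one maximum and one minimum along an axis. Squeezing it toward the axis, as in the proof of Proposition~\ref{curvature}, inserts it into an edge of a polygon at a cost arbitrarily close to $2\pi$. Therefore
\[
\frac{\kH(K)}{\pi}\leq t+2(b-\beta(K_0))\leq2b-t+2n+4L-4<b+7L\leq b+7\sqrt b .
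\]
This proves (2).

Part (1), and the bound $\kappa\geq2\pi$ for the unknot, show that $c=\pi$ is allowed in Question~\ref{Q}. Letting $b\to\infty$ in (2) shows that no larger constant is.
\end{proof}

\section{Extensions and further questions}

We now prove Theorems~\ref{hadamard} and~\ref{pinched}, and then list what remains unresolved.

Let $M$ be a Hadamard $3$-manifold, and write $d_p$ for the distance from $p\in M$. Call a smooth proper function $h\colon M\to[0,\infty)$ a \emph{height function} if its only critical point is a non-degenerate minimum. Its regular sublevel sets are balls, foliated by the level spheres in the standard way. Consequently, if $h$ restricts to a Morse function with $m$ local maxima on a knot $\gamma$, then $\beta(\gamma)\leq m$. We will count maxima by a Kac--Rice type average.

\begin{prop}\label{average}
Let $\gamma$ be a smooth closed unit-speed curve, and let $f_0,\dots,f_N$ be smooth functions defined near $\gamma$. For $t\in(0,1)^N$ put $h_t=f_0+\sum_{j\geq1}t_jf_j$. Suppose there are constants $c,A>0$ such that:
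\begin{enumerate}
\item for every $s$, there is a $j\geq1$ with $|(f_j\circ\gamma)'(s)|\geq c$;
\item whenever $(h_t\circ\gamma)'(s)=0$, we have $(h_t\circ\gamma)''(s)\geq-Ak(s)$.
\end{enumerate}
Then for some $t$ the function $h_t\circ\gamma$ is Morse and has at most $A\kappa(\gamma)/c$ local maxima.
\end{prop}

\begin{proof}
By (1), the map $(s,t)\mapsto(h_t\circ\gamma)'(s)$ is a submersion. By Sard's theorem, $h_t\circ\gamma$ is Morse for almost every $t$. Partition the domain of $\gamma$ into Borel sets $I_1,\dots,I_N$ such that $|(f_j\circ\gamma)'|\geq c$ on $I_j$.

Fix $j$ and all coordinates of $t$ other than $t_j$. For $s$ near $I_j$, the equation $(h_t\circ\gamma)'(s)=0$ has a unique solution $t_j=\lambda(s)\in\RR$, which is smooth in $s$. Differentiating the equation gives
\[
\lambda'(s)=-\frac{(h_t\circ\gamma)''(s)}{(f_j\circ\gamma)'(s)}
\qquad\text{at }t_j=\lambda(s).
\]
Let $E$ be the set of $s\in I_j$ for which $\lambda(s)\in(0,1)$ and the second derivative in this formula is negative. By (2), $|\lambda'|\leq Ak/c$ on $E$. The non-degenerate local maxima of $h_t\circ\gamma$ in $I_j$ are exactly the points of $E\cap\lambda^{-1}(t_j)$. The area formula gives
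\[
\int_0^1\#\bigl(E\cap\lambda^{-1}(t_j)\bigr)\,dt_j=\int_E|\lambda'|\,ds\leq\frac Ac\int_{I_j}k\,ds .
\]
Integrate over the other coordinates and sum over $j$. The mean number of local maxima is at most $A\kappa(\gamma)/c$, and the proposition follows.
\end{proof}

Both applications use the identity
\begin{equation}\label{second}
(f\circ\gamma)''=\Hess f(\gamma',\gamma')+\langle\nabla f,\gamma''\rangle .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{hadamard}]
Write $\kappa=\kappa(\gamma)$. Divide $\gamma$ into $N=\lceil2\kappa\rceil$ arcs, each of total curvature at most $1/2$. If the $j$th arc begins at $\gamma(s_j)$, set
\[
p_j=\exp_{\gamma(s_j)}\bigl(-10\gamma'(s_j)\bigr),\qquad f_j=\sqrt{1+d_{p_j}^2},
\]
and put $f_0=0$. For $j\geq1$, the function $f_j$ is smooth and proper, and $|\nabla f_j|\leq1$. Its Hessian is positive definite by the Hessian comparison theorem. So every $h_t$ is a height function, and~\eqref{second} gives condition (2) of Proposition~\ref{average} with $A=N$.

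Equation~\eqref{second} also gives $(f_j\circ\gamma)''\geq-k$. Since $(f_j\circ\gamma)'(s_j)=10/\sqrt{101}>0.99$, we have $(f_j\circ\gamma)'>0.49$ on the whole $j$th arc. This is condition (1). Using $\kappa\geq2\pi$, we conclude that
\[
\beta(\gamma)\leq\frac{(2\kappa+1)\kappa}{0.49}\leq5\kappa^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pinched}]
Let $P\subset M$ be a maximal $\frac1{10}$-separated set. By volume comparison, a ball of radius $3$ contains at most $m_0$ points of $P$, for a universal $m_0$. Fix a smooth function $\chi\colon[0,\infty)\to[0,\infty)$ which is constant near $0$, vanishes on $[3,\infty)$, and has $\chi'=-1$ on $[\frac12,\frac32]$. By Hessian comparison, the gradient and Hessian of $\chi\circ d_p$ have norm at most a universal constant $C_0$.

Choose $o$ at distance more than $10$ from $\gamma$, and let $f_0=r=d_o$. Let $p_1,\dots,p_N$ be the points of $P$ within distance $2$ of $\gamma$, and set
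\[
f_j=\sigma\,\chi\circ d_{p_j},\qquad\sigma=\frac{a}{4m_0C_0}.
\]
The gradient and Hessian of $h_t-r$ then have norm at most $a/4\leq1/4$. So $h_t$ has no critical points away from $o$. Moreover $h_t\geq r$, with equality near $o$. Thus $h_t^2$ is a height function, and it has the same local maxima on $\gamma$ as $h_t$.

At a critical point of $h_t\circ\gamma$ we have $|dr(\gamma')|\leq1/4$. The upper curvature bound gives $\Hess r(\gamma',\gamma')\geq a(1-dr(\gamma')^2)$, and so
\[
\Hess h_t(\gamma',\gamma')\geq\tfrac{15}{16}a-\tfrac14a>0 .
\]
By~\eqref{second}, condition (2) of Proposition~\ref{average} holds with $A=2$.

For condition (1), let $x=\gamma(s)$ and $q=\exp_x\gamma'(s)$. Some $p_j$ lies within $0.1$ of $q$, and then $d_{p_j}(x)\in[0.9,1.1]$. Convexity of $d_{p_j}$ along the segment from $x$ to $q$ gives
\[
(d_{p_j}\circ\gamma)'(s)\leq d_{p_j}(q)-d_{p_j}(x)\leq-0.8 .
\]
So (1) holds with $c=0.8\sigma$, and $\beta(\gamma)\leq10m_0C_0\,\kappa(\gamma)/a$.
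\end{proof}

The Main Theorem determines the leading term of the least total curvature at a given bridge number. It leaves a gap in the next term.

\begin{quest}
Let $f(b)$ be the infimum of $\kH(K)$ over all knots with $\beta(K)=b$. For $b\geq2$ we have $2\pi\leq f(b)-\pi b\leq7\pi\sqrt b$. What is the order of growth of $f(b)-\pi b$?
\end{quest}

In the proof of Theorem~\ref{hadamard}, the second factor of $\kappa$ appears because each arc is controlled by only one of the $N$ functions in the sum.

\begin{quest}
What is the infimum of the exponents $p$ such that $\beta=O(\kappa^p)$ holds uniformly over all Hadamard $3$-manifolds?
\end{quest}

\section{Appendix: Constructing an end}

We prove Proposition~\ref{pieces}(2). The \emph{distance} of a bridge sphere is the least distance, in the curve complex of the punctured sphere, between the boundaries of two compressing disks on opposite sides. Here compressing disks are required to miss the knot. We use three published results.

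\begin{enumerate}
\item[(a)] For every $m\geq3$, there are knots in $S^3$ with $m$-bridge spheres of arbitrarily large distance~\cite{BTY}.
\item[(b)] Let $H$ be an orientable irreducible $3$-manifold with compressible boundary, and let $x\subset\partial H$ be a simple closed curve such that $\partial H\setminus x$ is incompressible. Attaching a $2$-handle along $x$ gives an irreducible manifold with incompressible boundary. This is the handle addition lemma~\cite{Ja}; see also~\cite[Lemma 2.1.1]{CGLS}.
\item[(c)] Let $\iota$ be a smooth involution of a compact orientable $3$-manifold $H$. If a compact invariant subsurface of $\partial H$ is compressible, it has a compressing disk $D$ with $\iota D=D$ or $\iota D\cap D=\emptyset$. This is the equivariant loop theorem~\cite{MY}.
\end{enumerate}

{\it (1) The tangle.} By (a), choose a knot $J$ with an $(n+1)$-bridge sphere $S$ of distance at least $3$. Put $J$ in plat position with respect to $S$, and form the end $(Q,\tau)$ of Definition~\ref{blocks}.

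Let $B$ be the ball above $S$. Below $S$, let $E$ be the compressing disk which cuts off a ball $B'$ containing just the last lower arc. Then $Q=B\cup B'$. The double branched cover of $B$ is a handlebody $H$ of genus $n$. The cover of $B'$ is a ball, attached to $H$ along the annulus covering the twice-punctured disk $B\cap B'$. So $\widetilde Q$ is $H$ with one $2$-handle attached.

Let $\Delta\subset S$ be the disk complementary to $B\cap B'$, so that $\partial\Delta=\partial E$. Let $F\subset\partial H$ be its preimage. By (b), it suffices to show that $F$ is incompressible in $H$.

{\it (2) Projecting a compressing disk.} Suppose that $F$ is compressible. Apply (c) to the covering involution $\iota$ to obtain a disk $D$. If $\iota$ acts on $D$ as a reflection, it exchanges the two sides of $D$, and we replace $D$ by a parallel copy disjoint from its image. We may thus assume that either $\iota D\cap D=\emptyset$, or $\iota$ rotates $D$ about one point. In both cases $D$ projects to an embedded disk $D'\subset B$ which meets $J$ at most once.

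The curve $y=\partial D'$ lies in $\Delta$. The subdisk of $\Delta$ that it bounds contains at least two punctures, because $\partial D$ is essential in $F$. The other side of $y$ contains the two punctures of $B\cap B'$. Hence $y$ is essential in $S\setminus J$.

{\it (3) Bounding the distance.} Choose a compressing disk $E'$ for $S\setminus J$ in $B\setminus J$ which meets $D'$ in as few components as possible. A circle of $E'\cap D'$ cannot enclose a puncture of $D'$, since we would obtain a $2$-cycle in $S^3$ meeting $J$ once. So if there were any circles, surgery along one innermost in $D'$ would reduce the intersection.

If there were arcs, they would cut off at least two outermost subdisks of $D'$, and one of these would miss $J$. Surgery of $E'$ along it would give two disks with fewer intersections, at least one of them again a compressing disk. Therefore $E'\cap D'=\emptyset$.

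The essential curve $y$ is now disjoint from both $\partial E'$ and $\partial E$. So $S$ has distance at most $2$, contrary to its choice. Hence $F$ is incompressible and $\widetilde Q$ is admissible. \qed

\end{document}
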